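\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\aA{{\mathcal A}}
\def\bB{{\mathcal B}}
\def\eE{{\mathcal E}}
\def\hH{{\mathcal H}}
\def\bh{{\mathbf h}}
\def\veps{\varepsilon}
\def\Comp{{\rm Comp}}
\def\Des{{\rm Des}}
\def\sDes{{\rm sDes}}
\def\SYT{{\rm SYT}}
\def\ch{{\rm ch}}
\def\wt{{\rm wt}}
\def\tr{{\rm tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{Character formulas and descents for the Hecke algebras\\
of the groups $G(r,p,n)$}
\author{Claude}
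\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adin, Athanasiadis, Elizalde and Roichman proved that a character of
the hyperoctahedral group is computed by a weighted enumeration of
signed descent sets if and only if its Frobenius characteristic is
the corresponding quasisymmetric generating function. They asked for
a $q$-analogue in type $B$ and for an extension to the complex
reflection groups $G(r,p,n)$. Both problems are solved here, by
proving the theorem for the Hecke algebra of $G(r,p,n)$ at all
semisimple values of the parameters. The split characters are
included, and in types $B$ and $D$ the characters are evaluated at
standard basis elements $T_w$. The determinant of the matrix of
weights is given by a product formula. For $p=1$ it vanishes exactly
when the Hecke algebra is not semisimple.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many characters of the symmetric group can be evaluated by counting
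permutations or tableaux with weights which depend only on their
descent sets. The model for such results is Roichman's
rule~\cite{Roi} for the irreducible characters of the symmetric group
and of its Iwahori--Hecke algebra. Adin and Roichman~\cite{AR} called
a set \emph{fine} if it computes a character in this way. They proved
that the matrix of weights is invertible, so that the character
determines the distribution of the descent set.

Adin, Athanasiadis, Elizalde and Roichman~\cite{AAER} built the
corresponding theory for the hyperoctahedral group $B_n$. Their main
theorem \cite[Theorem~3.6]{AAER} characterizes the fine sets of a
$B_n$-character in terms of Poirier's signed quasisymmetric
functions. They asked for a $q$-analogue which gives character
formulas for the Iwahori--Hecke algebra of type $B$
\cite[Problem~9.1]{AAER}, and for an extension to the groups
$G(r,p,n)$, in particular to $D_n$ \cite[Problem~9.3]{AAER}.

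Several results come close to these problems. The passage from $B_n$
to the groups $G(r,1,n)$ was anticipated in~\cite{AAER}, and the
relevant colored theory has been developed by
Moustakas~\cite{Mou1,Mou2}; no novelty is claimed here for that case.
For the Hecke algebra of $G(r,1,n)$, Cantrell, Halverson and
Miller~\cite{CHM} derived a rule of Roichman type from Shoji's
Frobenius formula~\cite{Sho1}; see \cite{JL,Zhao} for later work
based on that formula. These rules evaluate characters at elements
built from Shoji's auxiliary generators, which in type $B$ differ in
general from the basis elements $T_w$. Halverson and Ram~\cite{HR}
treated the elements which do generalize the $T_w$, for all
$G(r,p,n)$. Their rule is of Murnaghan--Nakayama type and involves
the contents of the boxes of a tableau, which cannot be read from its
descent set. A second obstacle appears for $p>1$. The two
constituents of a split character of $D_n$, for instance, are not
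distinguished by signed descent sets.

This paper solves both problems. The main result
(Theorem~\ref{thm:main}) extends \cite[Theorem~3.6]{AAER} to the
Hecke algebra of $G(r,p,n)$, for all $r,p,n$ and all semisimple
parameters, with characters evaluated at the elements of Halverson
and Ram. Its proof rests on a descent formula for the irreducible
characters (Theorems~\ref{thm:rule} and~\ref{thm:split}), in which a
descent set with a cyclic symmetry carries an additional residue, and
on a product formula for the determinant of the weights
(Theorem~\ref{thm:det}). For $p=1$, the latter shows that the weight
matrix is invertible over a field if and only if the Hecke algebra is
semisimple. Unlike Roichman's weights, ours are not signed monomials.
This cannot be avoided, already for $B_4$
(Proposition~\ref{prop:nomono}).

The weights are obtained by lifting certain operators on symmetric
functions to the Mantaci--Reutenauer algebra~\cite{MR}, with the help
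of the $(1-q)$-transform of Krob, Leclerc and Thibon~\cite{KLT}. The
operators on symmetric functions are borrowed from other contexts.
Lemma~\ref{lem:lax}(a) is a Schur function version of the known
spectrum of the Nazarov--Sklyanin Lax operator \cite{Mic,MM,NS}, and
its proof uses operators like those of~\cite{CGM}.
Lemma~\ref{lem:factor} is modeled on Negu\c{t}'s factorization of
$W$-algebra currents~\cite{Neg}. Both lemmas are proved here
directly. Our treatment of twisted traces follows the method
of~\cite{HR}.

Section~\ref{sec:back} collects the necessary background, and
Section~\ref{sec:main} defines the weights and states the results.
The proofs occupy Section~\ref{sec:proof}. Types $B$ and $D$ are
examined in Section~\ref{sec:BD}, and Section~\ref{sec:rem} lists
some questions which remain open.

\section{Background and notation}
\label{sec:back}

This section recalls what we need about colored descent sets, Hecke
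algebras and quasisymmetric functions. We follow~\cite{Mac} for
symmetric functions. We fix positive integers $r,p,n$ with $p\mid r$,
and write $[n]=\{1,\dots,n\}$, $[k]_q=1+q+\cdots+q^{k-1}$ and
$\omega=\exp(2\pi\sqrt{-1}/p)$. The group of complex $d$th roots of
unity is denoted by $C_d$.

\subsection{Colored sets and tableaux}

The \emph{colors} are the integers $0,1,\dots,r-1$. A \emph{colored
set} is a pair $\sigma=(S,\veps)$, where
$\veps=(\veps_1,\dots,\veps_n)$ is a vector of colors and
$S\subseteq[n]$ contains $n$ and every $i<n$ with
$\veps_i\ne\veps_{i+1}$. Colored sets form a set $\Sigma(r,n)$ of
size $r(r+1)^{n-1}$. They correspond bijectively to the \emph{colored
compositions} $\gamma=(k_1^{e_1},\dots,k_\ell^{e_\ell})$ of $n$, in
which the part $k_j$ has color $e_j$. We write $\Comp(r,n)$ for the
set of these and put
\[
\ell(\gamma)=\ell,\qquad e(\gamma)=e_1+\cdots+e_\ell,\qquad
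a_j=k_1+\cdots+k_j .
\]
The intervals $[a_{j-1}+1,a_j]$ are the \emph{segments} of $\gamma$.
A colored set is restricted to an interval by restricting $S$ and
$\veps$, adding the right endpoint to $S$ and renumbering from $1$.

For an $r$-partition $\lambda=(\lambda^{(0)},\dots,\lambda^{(r-1)})$
of $n$, let $\SYT(\lambda)$ be the set of standard tableaux of shape
$\lambda$. The box in row $i$ and column $j$ of $\lambda^{(c)}$ has
\emph{color} $c$ and \emph{content} $j-i$. The \emph{colored descent
set} of $Q\in\SYT(\lambda)$ is $\sDes(Q)=(S,\veps)$, where $\veps_i$
is the color of the box of $i$, and $i<n$ lies in $S$ when $i+1$ has
a different color or lies in a lower row.

Let $\theta$ add $r/p$ to every color, modulo $r$. Letting $\omega$
act as $\theta$, we get actions of $C_p$ on colored sets,
$r$-partitions, boxes and tableaux. A colored set or tableau is
\emph{normalized} if the color of $1$ is less than $r/p$. Every orbit
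of colored sets or tableaux has $p$ elements, exactly one of which is
normalized.

\subsection{Hecke algebras and their characters}

The Ariki--Koike algebra $\hH(r,1,n)$ has generators
$T_0,\dots,T_{n-1}$, subject to the braid relations of type $B$ and
to $\prod_{c}(T_0-u_c)=0$ and $(T_i-q)(T_i+1)=0$ for $i\ge1$. Over a
field, with $q\ne0$, it is semisimple if and only if~\cite{Ar1}
\begin{equation}\label{eq:ss}
\prod_{k=1}^n[k]_q\ \prod_{0\le i<c<r}\ \prod_{|j|<n}(u_c-q^ju_i)\ne0 .
\end{equation}
We call $q,u_0,\dots,u_{r-1}\in\CC^*$ \emph{admissible} if
\eqref{eq:ss} holds and $u_{\theta c}=\omega u_c$ for all $c$. Then
$\hH(r,p,n)$ is the subalgebra fixed by the automorphism which
multiplies $T_0$ by $\omega$ and fixes the other generators. For
$q=1$ and $u_c=\exp(2\pi\sqrt{-1}\,c/r)$ it is the group algebra of
$G(r,p,n)$.

Put $L_1=T_0$ and $L_{i+1}=q^{-1}T_iL_iT_i$. The \emph{standard
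element} \cite[(2.10)]{HR} of $\gamma\in\Comp(r,n)$ is
\[
T_\gamma=\prod_{j=1}^{\ell}
L_{a_{j-1}+1}^{e_j}\,T_{a_{j-1}+1}T_{a_{j-1}+2}\cdots T_{a_j-1}.
\]
If $i$ lies in a box of $Q$ of color $c$ and content $j$, put
$z_i=z_i(Q)=u_cq^j$. Set
\[
\kappa(z,z')=\frac{(q-1)z'}{z'-z}.
\]
For indeterminate or admissible parameters, the irreducible
$\hH(r,1,n)$-modules are the spaces $V^\lambda$ with basis
$\{v_Q:Q\in\SYT(\lambda)\}$ and action
\begin{equation}\label{eq:semi}
L_iv_Q=z_iv_Q,\qquad
T_iv_Q=\kappa(z_i,z_{i+1})v_Q+\bigl(1+\kappa(z_i,z_{i+1})\bigr)v_{s_iQ}
\quad(i\ge1);
\end{equation}
see \cite{AK} and \cite[Theorem~2.4]{HR}, where our $q$ is written
$q^2$ and the $T_i$ are rescaled. Here $s_i$ exchanges $i$ and $i+1$,
and $v_{s_iQ}=0$ if $s_iQ$ is not standard. After cancellation, the
coefficients are regular wherever \eqref{eq:ss} holds, including at
$q=1$. The character of $V^\lambda$ is denoted by $\chi^\lambda$.

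For $\zeta\in C_p$, the map $\hat\zeta:v_Q\mapsto v_{\zeta Q}$
commutes with $\hH(r,p,n)$. Let $O$ be a $C_p$-orbit of
$r$-partitions of $n$, with stabilizer $C_s$, and let $0\le i<s$.
Denote by $\chi^{O,i}$ the character of $\hH(r,p,n)$ on
\[
\{v\in V^\lambda:\ \hat\zeta v=\zeta^iv\ \text{ for all }\zeta\in C_s\},
\]
where $\lambda\in O$ is arbitrary. By Clifford theory these are the
irreducible characters of $\hH(r,p,n)$; see \cite[Theorem~2.6]{Ar2}
and \cite[Theorem~3.11]{HR}. Since $|O|=p/s$, we have
\begin{equation}\label{eq:cliff}
\chi^{O,i}(h)=\frac1p\sum_{\zeta\in C_s}\zeta^i\sum_{\lambda\in O}
\tr(\hat\zeta^{-1}h\mid V^\lambda).
\end{equation}

\subsection{Symmetric and quasisymmetric functions}

Let $\Lambda=\Lambda(x^{(0)})\otimes\cdots\otimes\Lambda(x^{(r-1)})$
be the algebra of symmetric functions in $r$ alphabets, with basis
$s_\lambda=\prod_cs_{\lambda^{(c)}}(x^{(c)})$. Poirier's function for
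$\sigma=(S,\veps)$ is
$F_\sigma=\sum x^{(\veps_1)}_{i_1}\cdots x^{(\veps_n)}_{i_n}$, summed
over $i_1\le\cdots\le i_n$ with $i_j<i_{j+1}$ whenever $j\in S$,
$j<n$ and $\veps_j\le\veps_{j+1}$. These functions are linearly
independent \cite[Corollary~9]{Poi} and satisfy
\begin{equation}\label{eq:schur}
s_\lambda=\sum_{Q\in\SYT(\lambda)}F_{\sDes(Q)};
\end{equation}
see \cite[Proposition~4.2]{AAER} and \cite[Section~3]{Mou2}.

\subsection{Functions on colored sets}

Regard the parameters as indeterminates and let
$R=\ZZ[q^{\pm1},u_c^{\pm1},(u_c-u_i)^{-1}:i\ne c]$. Let $\aA_m$ be
the module of functions $\Sigma(r,m)\to R$, with $\aA_0=R$. For
$f\in\aA_m$ and $f'\in\aA_k$ put
\[
(ff')(\sigma)=f(\sigma|_{[1,m]})\,f'(\sigma|_{[m+1,m+k]}).
\]
Then $\aA=\bigoplus_m\aA_m$ is the Mantaci--Reutenauer algebra, with
its outer product. We also use its completion with respect to degree.
The component of degree $m$ of $f$ is written $f_m$, and $\pi_m$
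denotes the projection onto degrees at most $m$. The same notation is
used for $\Lambda$.

Let $\bh^c_k$ be the indicator function of the colored composition
$(k^c)$. A product of such functions is the indicator of the colored
sets which have a given color vector and whose set is contained in a
given one. Hence $\aA$ is the free algebra on the $\bh^c_k$, $k\ge1$.
By Pieri's rule, the homomorphism $\rho:\aA\to\Lambda$ with
$\rho(\bh_k^c)=h_k(x^{(c)})$ satisfies
\begin{equation}\label{eq:rho}
\rho(f)=\sum_{|\lambda|=m}\ \sum_{Q\in\SYT(\lambda)}f(\sDes(Q))\,s_\lambda
\qquad(f\in\aA_m).
\end{equation}
Put $H^c(w)=1+\sum_{k\ge1}\bh^c_kw^k$ and
\[
g^c(w)=H^c(w)^{-1}H^c(qw),\qquad g^c=g^c(1)=1+(q-1)\psi^c .
\]
Then
\begin{equation}\label{eq:psi}
\psi^c_k=\sum_{i=1}^k[i]_q\,\bigl(H^c(1)^{-1}\bigr)_{k-i}\,\bh^c_i .
\end{equation}
Now $(H^c(1)^{-1})_j$ is $(-1)^j$ times the indicator of
$(1^c,\dots,1^c)$. So $\psi^c_k$ takes the value $(-1)^jq^{k-1-j}$ if
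all colors equal $c$ and $S=[j]\cup\{k\}$ with $0\le j<k$, and it
vanishes elsewhere.

Let $U_c$ be right multiplication by $g^c$. Let $D_c$ be the
automorphism of $\aA$ which fixes the generators of colors other than
$c$ and satisfies
\begin{equation}\label{eq:D}
D_c\,H^c(w)=\frac{1-w/q}{1-w}\,H^c(w).
\end{equation}
Put $b_c=u_cD_c$, and $b_I=\prod_{c\in I}b_c$,
$u_I=\prod_{c\in I}u_c$ for a set $I$ of colors. The $b_c$ commute
with one another, and $b_c$ commutes with $U_i$ for $i\ne c$. Since
$D_c-1$ lowers degrees, $b_c-b_i$ is invertible for $i\ne c$. The
operators $U_c,D_c,b_c$ descend to $\Lambda$, where they keep their
names.

\section{Main results: Weights and fine sets}
\label{sec:main}

After a review of the case of $B_n$, this section defines the weights
and the fine sets for $\hH(r,p,n)$ and states the results.

\subsection{Review of the hyperoctahedral case}

Say that $\sigma=(S,\veps)$ is \emph{$\gamma$-unimodal} if $\veps$ is
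constant on each segment of $\gamma$, and $S$ meets each interval
$[a_{j-1}+1,a_j-1]$ in a possibly empty initial subinterval. Consider
the quantity
\begin{equation}\label{eq:classical}
\begin{cases}
(-1)^{|S\setminus\{a_1,\dots,a_\ell\}|}\prod_{j=1}^\ell
u_{\veps_{a_j}}^{\,e_j},&\text{if $\sigma$ is $\gamma$-unimodal,}\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
For $r=2$ and $(u_0,u_1)=(1,-1)$ this is the weight of~\cite{AAER}.
A finite set $\bB$ with a map $\sDes:\bB\to\Sigma(2,n)$ is fine for a
character $\chi$ of $B_n$ if its total weight is $\chi(T_\gamma)$ for
every $\gamma$. By \cite[Theorem~3.6]{AAER}, this happens exactly
when $\sum_{b\in\bB}F_{\sDes(b)}$ is the image of $\chi$ under the
linear map $\chi^\lambda\mapsto s_\lambda$.

\subsection{The weights}

Divide the colors into $p$ blocks of $r/p$ consecutive colors. For a
color $c$, let $\prec_c$ be the cyclic rotation of the natural order
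in which the block of $c$ comes last. Let $g^{I,c}$ be the product of
the $g^i$, $i\in I$, taken in the order $\prec_c$. Put $W_0=1$ and
define operators $W_1,\dots,W_r$, from $\aA$ to its completion, by
\begin{equation}\label{eq:W}
\sum_{e=0}^r(-1)^eW_e\,b_c^{\,r-e}=X_c\quad(0\le c<r),
\qquad
X_cf:=\sum_I(-1)^{|I|}\bigl(b_c^{\,r-|I|}b_If\bigr)\,g^{I,c}.
\end{equation}
This is a Vandermonde system in the commuting operators $b_c$, so it
has a unique solution. For $p=1$ all the orders are the natural one,
and the solution is simply
\begin{equation}\label{eq:W1}
W_ef=\sum_{c_1<\cdots<c_e}(b_{c_1}\cdots b_{c_e}f)\,
g^{c_1}\cdots g^{c_e}.
\end{equation}

\begin{definition}\label{def:weight}
For $f\in\aA_m$, put $f^{(0)}=f$,
$\varphi^{(0)}=W_r(b_0\cdots b_{r-1})^{-1}f$ and
\[
\varphi^{(e)}=\sum_{i=1}^e(-1)^{i-1}W_if^{(e-i)},\qquad
f^{(e)}=\pi_m\varphi^{(e)}\qquad(1\le e<r).
\]
Set $\Gamma_{k,e}f=\varphi^{(e)}_{m+k}/(q-1)$ for $k\ge1$. The
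\emph{weight function} of $\gamma\in\Comp(r,n)$ is
\[
\wt_\gamma=\Gamma_{k_\ell,e_\ell}\cdots\Gamma_{k_1,e_1}(1).
\]
\end{definition}

This is a finite recursion which involves only colored sets. It is
solved in closed form for type $B$ in Proposition~\ref{prop:B}. For
$r=1$ it gives $\wt_\gamma=\psi^0_{k_1}\cdots\psi^0_{k_\ell}$, which
is Roichman's weight for the Hecke algebra of type $A$.

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item[(a)] The weights lie in $R$. For $p=1$ they lie in
$\ZZ[q^{\pm1},u_0,\dots,u_{r-1}]$.
\item[(b)] At $q=1$, the weight $\wt_\gamma(\sigma)$ is given by
\eqref{eq:classical}.
\item[(c)] For admissible parameters,
$\wt_\gamma(\theta\sigma)=\omega^{e(\gamma)}\wt_\gamma(\sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $g^c\equiv1$ modulo $q-1$, the $g^c$ commute modulo $(q-1)^2$.
Hence \eqref{eq:W1} holds modulo $(q-1)^2$ for every $p$. It follows
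that the components of $\varphi^{(e)}$ of degree greater than $m$ are
divisible by $q-1$. Together with \eqref{eq:W1} for $p=1$, this
proves (a).

Modulo $q-1$ we have $D_c\equiv1$, so $f^{(e)}$ is congruent to the
coefficient of $t^e$ in $f/\prod_i(1-tu_i)$. By \eqref{eq:W1}, for
$e\ge1$ the element $\Gamma_{k,e}f$ is congruent to the coefficient
of $t^e$ in
\[
\sum_c\frac{tu_c\prod_{i\ne c}(1-tu_i)}{\prod_i(1-tu_i)}\,f\psi^c_k .
\]
Thus $\Gamma_{k,e}f\equiv f\sum_cu_c^e\psi_k^c$, and \eqref{eq:W1}
gives the same for $e=0$. Now (b) follows from the values of
$\psi^c_k$.

For (c), let $\theta$ act on $\aA$ by
$\bh^c_k\mapsto\bh^{\theta c}_k$. Conjugation by $\theta$ sends $b_c$
to $\omega^{-1}b_{\theta c}$. Since $\theta$ carries $\prec_c$ to
$\prec_{\theta c}$, it sends $X_c$ to $\omega^{-r}X_{\theta c}$. By
uniqueness in \eqref{eq:W} it multiplies $W_e$ by $\omega^{-e}$, and
hence $\Gamma_{k,e}$ by $\omega^{-e}$. Therefore
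$\wt_\gamma(\theta^{-1}\sigma)=\omega^{-e(\gamma)}\wt_\gamma(\sigma)$.
\end{proof}

\subsection{Results for the Hecke algebra of $G(r,p,n)$}

Fix admissible parameters and a common divisor $d$ of $p$ and $n$.
The parameters $q^d$ and $u_c^d$, $0\le c<r/d$, are admissible for
$(r/d,p/d,n/d)$. Indeed, $[k]_{q^d}$ divides $[kd]_q$, and
$u_c^d-q^{dj}u_i^d=\prod_{\zeta\in C_d}(u_c-q^ju_{\zeta i})$. We
write $\wt^{[d]}$ for the weights of this smaller system.

Call $\sigma=(S,\veps)$ \emph{$d$-periodic} if
\begin{equation}\label{eq:periodic}
\veps_{i+n/d}=\veps_i+r/d\ \ \text{(as integers)}
\qquad\text{and}\qquad i\in S\iff i+n/d\in S
\end{equation}
for $1\le i\le n-n/d$. Restriction to $[n/d]$ is then a bijection
$\sigma\mapsto\sigma^{[d]}$ from the $d$-periodic colored sets to
$\Sigma(r/d,n/d)$, and it respects normalization. Extend $\sigma$ to
$\ZZ$ by $\veps_{i+n}=\veps_i+r$ and $S+n=S$. Then $d$-periodicity
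means that \eqref{eq:periodic} holds for all $i\in\ZZ$. So the $d$
for which $\sigma$ is $d$-periodic are the divisors of a single
divisor $d(\sigma)$ of $\gcd(p,n)$.

For a colored composition put
$d(\gamma)=\gcd(p,k_1,\dots,k_\ell,e_1,\dots,e_\ell)$. If
$d\mid d(\gamma)$, let $\gamma^{[d]}$ be obtained by dividing all
parts and colors by $d$. If $C_d$ fixes $\lambda$, let
$\lambda^{[d]}$ consist of the first $r/d$ components of $\lambda$.
Our descent sets and cycle types are the elements of
\begin{align*}
\Sigma(r,p,n)&=\{(\sigma,a):\ \sigma\in\Sigma(r,n)\text{ normalized},\
a\in\ZZ/d(\sigma)\ZZ\},\\
\Comp(r,p,n)&=\{(\gamma,j):\ \gamma\in\Comp(r,n),\ p\mid e(\gamma),\
0\le j<d(\gamma)\}.
\end{align*}
To $(\gamma,j)$ we attach $T_{\gamma,j}=T_0^jT_\gamma T_0^{-j}\in\hH(r,p,n)$.
\emph{In every sum over roots of unity $\zeta$, the letter $d$
denotes the order of $\zeta$.}

\begin{definition}\label{def:fine}
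The \emph{weight} of $(\sigma,a)$ with respect to $(\gamma,j)$ is
\begin{equation}\label{eq:splitwt}
\wt_{\gamma,j}(\sigma,a)=\sum_{\zeta\in C_{d(\gamma)}\cap C_{d(\sigma)}}
\zeta^{a+j}\,\frac{[d]_q^{\ell(\gamma)}}{d}\,
\wt^{[d]}_{\gamma^{[d]}}(\sigma^{[d]}).
\end{equation}
A finite set $\bB$ with a map $\Des:\bB\to\Sigma(r,p,n)$ is
\emph{fine} for a character $\chi$ of $\hH(r,p,n)$ if
\[
\chi(T_{\gamma,j})=\sum_{b\in\bB}\wt_{\gamma,j}(\Des(b))
\qquad\text{for all }(\gamma,j)\in\Comp(r,p,n).
\]
\end{definition}

As in Shoji's work~\cite{Sho2}, the Frobenius characteristic has one
component for each root of unity. Using formal symbols $y_\zeta$,
with $y_1=1$, we define a linear map $\ch$ and functions
$F_{\sigma,a}$ by
\[
\ch(\chi^{O,i})=\sum_{\zeta\in C_s}\zeta^iy_\zeta
\sum_{\lambda\in O}s_{\lambda^{[d]}},
\qquad
F_{\sigma,a}=\sum_{\zeta\in C_{d(\sigma)}}\zeta^ay_\zeta
\sum_{\eta\in C_{p/d}}F_{\eta\,\sigma^{[d]}} .
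\]
For $p=1$ the indices $i,j,a$ disappear, and we recover
$\wt_\gamma(\sigma)$, $s_\lambda$ and $F_\sigma$.

\begin{theorem}\label{thm:main}
Let the parameters be admissible. A finite set $\bB$ with a map
$\Des:\bB\to\Sigma(r,p,n)$ is fine for a character $\chi$ of
$\hH(r,p,n)$ if and only if
\begin{equation}\label{eq:main}
\ch(\chi)=\sum_{b\in\bB}F_{\Des(b)} .
\end{equation}
Every character has a fine set, and $\Des$ has the same distribution
on all of its fine sets.
\end{theorem}

The case $r=2$, $p=q=1$, $(u_0,u_1)=(1,-1)$ is
\cite[Theorem~3.6]{AAER}. Condition \eqref{eq:main} does not involve
the parameters, which gives the following consequence.

\begin{corollary}\label{cor:indep}
If $\bB$ is fine for a character $\sum c_{O,i}\chi^{O,i}$ at one
admissible choice of parameters, then it is fine for
$\sum c_{O,i}\chi^{O,i}$ at every admissible choice.
\end{corollary}

Let $M_n=(\wt_\gamma(\sigma))$, where $\gamma\in\Comp(r,n)$ and
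$\sigma\in\Sigma(r,n)$. Let $P(x)$ be the generating function of all
partitions by size, and $P_j(x)$ that of the partitions with an
addable box of content $j$. Define integers $\beta_k$, $m_{n,j}$ and
$m_n=\sum_jm_{n,j}$ by
\[
\alpha(x)=\frac{1-x}{1-(r+1)x},\qquad
\sum_{k\ge0}\beta_kx^k=\alpha(x)^2,\qquad
\sum_{n\ge1}m_{n,j}x^{n-1}=\alpha(x)^2\,\frac{P_j(x)}{P(x)} .
\]

\begin{theorem}\label{thm:det}
We have $m_{n,j}>0$ for $|j|<n$ and $m_{n,j}=0$ otherwise, and
\[
\det M_n=\pm\prod_{k=1}^n[k]_q^{\,r\beta_{n-k}}\,
\prod_{i<c}(u_c-u_i)^{m_n}\,
\prod_c\prod_{i\prec_cc}\prod_{|j|<n}
\Bigl(\frac{u_c-q^ju_i}{u_c-u_i}\Bigr)^{m_{n,j}} .
\]
For $p=1$ this reads
\[
\det M_n=\pm\prod_{k=1}^n[k]_q^{\,r\beta_{n-k}}\,
\prod_{i<c}\prod_{|j|<n}(u_c-q^ju_i)^{m_{n,j}},
\]
so that $M_n$ is invertible at a specialization to a field, with
$q\ne0$, if and only if $\hH(r,1,n)$ is semisimple there.
\end{theorem}

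\section{Proofs}
\label{sec:proof}

We first construct fine sets for the irreducible characters and
deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:det}. The
determinant is computed last. In Sections~\ref{sub:irr}
and~\ref{sub:det} the parameters are indeterminates and scalars are
extended to the field of fractions of $R$.

\subsection{Irreducible characters and multitableaux}
\label{sub:irr}

\begin{theorem}\label{thm:rule}
For every $r$-partition $\lambda$ of $n$ and every
$\gamma\in\Comp(r,n)$,
\[
\chi^\lambda(T_\gamma)=\sum_{Q\in\SYT(\lambda)}\wt_\gamma(\sDes(Q)).
\]
\end{theorem}

Both sides are regular at admissible parameters, so the identity will
hold there too. For $k\ge1$ and $e\ge0$ define an operator on
$\Lambda$ by
\[
\Delta_{k,e}s_\mu=\sum_{|\lambda/\mu|=k}\Bigl(\,
\sum_{Q\in\SYT(\lambda/\mu)}z_1^e\prod_{i=1}^{k-1}
\kappa(z_i,z_{i+1})\Bigr)s_\lambda .
\]
A nonempty product of distinct $s_i$ fixes no tableau. So only the
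diagonal terms of \eqref{eq:semi} contribute to the trace of
$T_\gamma$, and
\begin{equation}\label{eq:trace}
\sum_\lambda\chi^\lambda(T_\gamma)s_\lambda
=\Delta_{k_\ell,e_\ell}\cdots\Delta_{k_1,e_1}(1).
\end{equation}

In the next two lemmas there is only one color, its parameter is
$u_0=1$, and we omit it from the notation. We use the following two
evaluations from \cite[Theorem~2.17]{HR}, rewritten in our
normalization. The coefficient of $s_\lambda$ in $\Delta_{k,0}s_\mu$
is zero if $\lambda/\mu$ contains a $2\times2$ square. Otherwise it
is $(q-1)^{c-1}(-1)^vq^h$, where $\lambda/\mu$ has $c$ connected
components, $v$ pairs of vertically adjacent boxes and $h$ pairs of
horizontally adjacent boxes. The coefficient in $\Delta_{k,1}s_\mu$
is zero unless $\lambda/\mu$ is a border strip. In that case it is
$(-1)^vq^j$, where $j$ is the largest content in the strip. (The
product over corners in \cite{HR} telescopes to $q^{j-h}$.)

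\begin{lemma}\label{lem:vertex}
For $f\in\Lambda_m$ and $k\ge1$,
\[
(q-1)\Delta_{k,0}f=(Uf)_{m+k},\qquad
(q-1)\Delta_{k,1}f=(UDf)_{m+k}.
\]
\end{lemma}

\begin{proof}
Both computations are standard. In $\Lambda$ we have
$g_k=\sum_i(-1)^iq^{k-i}e_ih_{k-i}$. So $g_ks_\mu$ is obtained by
adding a vertical strip of boxes of weight $-1$ and then a horizontal
strip of boxes of weight $q$. A box of $\lambda/\mu$ with a neighbor
below it must be of the first kind, and one with a neighbor to its
left of the second. This excludes $2\times2$ squares and leaves one
free box in each component, which proves the first identity.

For the second, use $N\ge m+k$ variables. By \eqref{eq:D}, $D$ sends
the power sum $p_i$ to $p_i+1-q^{-i}$. Hence
\[
\sum_{j\ge-m}(UDf)_{m+j}w^j=\prod_{i=1}^N\frac{1-wx_i}{1-qwx_i}\cdot
f\big|_{p_i\mapsto p_i+(1-q^{-i})w^{-i}} .
\]
This rational function of $w$ is bounded at infinity, and its nonzero
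poles are simple and lie at $w=1/(qx_i)$. At such a point the last
factor equals $\tau_if$, where $\tau_i$ replaces $x_i$ by $qx_i$.
Partial fractions give
\[
(UDf)_{m+k}=(q-1)q^{k-N}\sum_ix_i^k
\prod_{j\ne i}\frac{qx_i-x_j}{x_i-x_j}\,\tau_if .
\]
For the quotient of alternants $f=s_\mu=a_{\mu+\delta}/a_\delta$, the
right side is
$(q-1)\sum_iq^{\mu_i+k-i}a_{\mu+\delta+k\epsilon_i}/a_\delta$, where
$\epsilon_i$ is the $i$th unit vector. By \cite[I.3, Example~11]{Mac},
the $i$th quotient is $(-1)^vs_\lambda$ if there is a border strip
$\lambda/\mu$ of size $k$ with lowest row $i$, and is zero otherwise.
The largest content in that strip is $\mu_i+k-i$.
\end{proof}

\begin{lemma}\label{lem:lax}
Fix $m\ge0$ and write $\pi=\pi_m$.
\begin{enumerate}
\item[(a)] The operator $\pi UD$ on $\Lambda_{\le m}$ has one
eigenvalue $q^j$ for each pair consisting of a partition of $m$ and
an addable box of content $j$, and no others.
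\item[(b)] For $f\in\Lambda_m$ and $e\ge1$, we have
$(q-1)\sum_{k\ge1}\Delta_{k,e}f=(1-\pi)UD(\pi UD)^{e-1}f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eE_i$ have as a basis the pairs of partitions
$\mu\subset\lambda$ with $|\mu|=i$ and $|\lambda|=i+1$. Write
$z(\mu,\lambda)=q^j$, where $j$ is the content of $\lambda/\mu$.
Define linear maps by
\begin{gather*}
d_+s_\mu=\sum_\lambda(\mu,\lambda),\qquad d_-(\mu,\lambda)=s_\lambda,
\qquad Z(\mu,\lambda)=z(\mu,\lambda)\,(\mu,\lambda),\\
Y(\mu,\lambda)=\sum_\nu\kappa\bigl(z(\mu,\lambda),z(\lambda,\nu)\bigr)
(\lambda,\nu).
\end{gather*}
Then $\Delta_{k,e}=d_-Y^{k-1}Z^ed_+$. Since
$(z'-z)\kappa(z,z')=(q-1)z'$, we also have
\begin{equation}\label{eq:comm}
ZY-YZ=(q-1)Zd_+d_- .
\end{equation}
Define $J,J':\Lambda_{\le m}\to\eE_m$, and a map $\Omega$ on $\eE_m$,
by
\[
Jf=\sum_{i\le m}Y^{m-i}d_+f_i,\qquad
J'f=\sum_{i\le m}Y^{m-i}Zd_+f_i,\qquad
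\Omega=(q-1)\sum_{k\ge0}d_-Y^k .
\]
Lemma~\ref{lem:vertex} gives $\Omega J=(1-\pi)U$ and
$\Omega J'=(1-\pi)UD$.

The $g_k$ are algebraically independent generators of $\Lambda$, by
\eqref{eq:psi}. Let $f_i$ be the lowest nonzero component of
$f\in\Lambda_{\le m}$, and let $k>m$. Then $(Uf)_{i+k}$ is $f_ig_k$
plus a polynomial in $g_1,\dots,g_{k-1}$, so it is nonzero. Thus
$\Omega J$ is injective. Moreover $\dim\eE_m=\dim\Lambda_{\le m}$,
since deleting from $\lambda$ the row which contains $\lambda/\mu$ is
a bijection between the index sets of the bases. Hence $J$ is
bijective and $\Omega$ is injective. From $\Omega J'=\Omega JD$ we
conclude that $J'=JD$.

By \eqref{eq:comm} and Lemma~\ref{lem:vertex},
\[
ZY^{m-i}d_+f_i=Y^{m-i}Zd_+f_i+\sum_{k=1}^{m-i}Y^{m-i-k}Zd_+(g_kf_i)
=J'\pi Uf_i .
\]
Therefore $ZJ=JD\pi U$. So $Z$ is conjugate to $D\pi U$, and hence to
$\pi UD$, which proves (a). For $f\in\Lambda_m$ the left side of (b)
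is $\Omega Z^eJf=(1-\pi)U(D\pi U)^ef$. Since $\pi Uf=f$, this proves
(b).
\end{proof}

We return to $r$ colors. Put
$G(t)=1-(q-1)\sum_{k,e\ge1}t^e\Delta_{k,e}$. Let $G_c(t)$ be the same
operator for the single color $c$, with parameter $u_c$, acting on
the factor $\Lambda(x^{(c)})$.

\begin{lemma}\label{lem:factor}
We have $1+(q-1)\sum_k\Delta_{k,0}=\prod_cU_c$ and
$G(t)=\prod_cG_c(t)$. Moreover,
\[
G_c(t)=(1-tU_cb_c)\,B_c(t),
\]
where $B_c(t)$ is a power series in $t$ with constant term $1$, whose
coefficients act on the factor $\Lambda(x^{(c)})$ and do not raise
degrees.
\end{lemma}

\begin{proof}
For a word in indeterminates, put
$\Pi_{z_0}(z_1\cdots z_k)=\prod_{i=1}^k\kappa(z_{i-1},z_i)$. The sum
of $\Pi_{z_0}$ over the shuffles of two words is the product of its
values on the two words. This follows by induction on the total
length, on separating the shuffles by their first letter and using
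\[
\kappa(z_0,x)\kappa(x,y)+\kappa(z_0,y)\kappa(y,x)
=\kappa(z_0,x)\kappa(z_0,y).
\]
A standard tableau of shape $\lambda/\mu$ is a shuffle of standard
tableaux of its $r$ components, and $z_i\ne z_{i+1}$ in every
standard tableau. So the operator
$s_\mu\mapsto\sum_\lambda\sum_{Q\in\SYT(\lambda/\mu)}
\Pi_{z_0}(z_1z_2\cdots)s_\lambda$
is the product of its one-color versions. We have $\kappa(0,z)=q-1$
and $\kappa(1/t,z)=-(q-1)\sum_{e\ge1}t^ez^e$. Taking $z_0=0$ and
using Lemma~\ref{lem:vertex} gives the first formula, and taking
$z_0=1/t$ gives the second.

For $f\in\Lambda(x^{(c)})$ homogeneous of degree $m$, put
$B_c(t)f=(1-t\pi_mU_cb_c)^{-1}f$. Then
\[
(1-tU_cb_c)B_c(t)f=f-t(1-\pi_m)U_cb_c(1-t\pi_mU_cb_c)^{-1}f,
\]
and this is $G_c(t)f$ by Lemma~\ref{lem:lax}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
Define operators $\overline W_e$ on $\Lambda$ by
$\sum_e(-t)^e\overline W_e=\prod_c(1-tU_cb_c)$. Since
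$\rho(g^{I,c})$ does not depend on $c$, uniqueness in \eqref{eq:W}
gives $\rho W_e=\overline W_e\rho$. In particular
$\rho\,W_r(b_0\cdots b_{r-1})^{-1}=(\prod_cU_c)\rho$, so
$\rho\Gamma_{k,0}=\Delta_{k,0}\rho$ by Lemma~\ref{lem:factor}.

Let $f\in\aA_m$ and write
$\bigl(\prod_cB_c(t)\bigr)\rho(f)=\sum_et^e\bar f^{(e)}$. Then
$\bar f^{(0)}=\rho(f)$, and all $\bar f^{(e)}$ lie in
$\Lambda_{\le m}$. For $1\le e<r$, comparing coefficients of $t^e$ in
Lemma~\ref{lem:factor} gives
\[
\sum_{i=1}^e(-1)^{i-1}\overline W_i\bar f^{(e-i)}
=\bar f^{(e)}+(q-1)\sum_{k\ge1}\Delta_{k,e}\rho(f).
\]
By induction on $e$, the left side is $\rho(\varphi^{(e)})$ and
$\bar f^{(e)}=\rho(f^{(e)})$. Hence
$\rho\Gamma_{k,e}=\Delta_{k,e}\rho$. Now \eqref{eq:trace} gives
$\rho(\wt_\gamma)=\sum_\lambda\chi^\lambda(T_\gamma)s_\lambda$, and
the theorem follows from \eqref{eq:rho}.
\end{proof}

\subsection{Split characters and periodic descent sets}

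The parameters are now admissible. The next lemma corresponds to
\cite[Theorem~3.19]{HR}. The statement in the arXiv version of that
paper makes the trace vanish for $d>1$ whenever some $e_j\ne0$. This
fails for $(r,p,n)=(4,2,2)$ and $\gamma=(2^2)$, because $T_0^2$ acts
as a nonzero scalar on $V^\lambda$ for
$\lambda=((1),\varnothing,(1),\varnothing)$. We therefore give a
proof.

\begin{lemma}\label{lem:twist}
Suppose that $\zeta\in C_p$ has order $d$ and fixes $\lambda$. Then
$\tr(\hat\zeta^{-1}T_{\gamma,j}\mid V^\lambda)$ is zero unless
$d\mid d(\gamma)$. In that case it equals
$\zeta^j[d]_q^{\ell(\gamma)}\chi^{\lambda^{[d]}}(T_{\gamma^{[d]}})$,
where the last character has parameters $q^d$ and $u_c^d$.
\end{lemma}

\begin{proof}
By continuity in $q$ we may assume that $q\ne1$. The trace is the sum
over $Q$ of the coefficient of $v_{\zeta Q}$ in $T_{\gamma,j}v_Q$.
Since $z_1(\zeta Q)=\zeta z_1(Q)$, conjugation by $T_0^j$ contributes
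$\zeta^j$, and we may take $j=0$.

The factors $T_i$ of $T_\gamma$ act in decreasing order of $i$.
Choose one of the two terms of \eqref{eq:semi} for each. Cut the
segments of $\gamma$ into intervals, cutting after each $i$ for which
the diagonal term is chosen. Let $Q_i$ be the box of $i$ in $Q$. On
an interval $[x,y]$, the sequence $(Q_x,\dots,Q_y)$ is transformed
into $(Q_y,Q_x,\dots,Q_{y-1})$. The result is $\zeta Q$ exactly when
every interval has length $d$ and $Q_{y-i}=\zeta^iQ_y$ for
$0\le i<d$. In particular, $d$ must divide all parts of $\gamma$. The
intermediate tableaux are then standard, because the boxes of an
interval have distinct colors.

Such a $Q$ amounts to a standard tableau of shape $\lambda^{[d]}$,
together with a choice of the box $Q_y$ in each $C_d$-orbit of boxes.
Each interval contributes
\[
\prod_{i=1}^{d-1}\Bigl(1+\frac{q-1}{1-\zeta^i}\Bigr)=\frac{[d]_q}{d}.
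\]
Consider a segment of color $e$ which consists of $k$ intervals, and
let $w_1,\dots,w_k$ be the values $z_y(Q)$ at their right endpoints.
The remaining factors from this segment are
$w_1^e\prod_{i<k}\kappa(w_i,w_{i+1})$. We sum over the choices of
$w_k,\dots,w_1$, in this order, using
\[
\sum_{\eta\in C_d}\kappa(w,\eta w')
=\frac d{[d]_q}\cdot\frac{(q^d-1)w'^{\,d}}{w'^{\,d}-w^d},
\qquad
\sum_{\eta\in C_d}(\eta w)^e=
\begin{cases}d\,w^e,&d\mid e,\\0,&d\nmid e.\end{cases}
\]
The result is zero unless $d\mid e$. In that case it is $[d]_q$ times
the contribution of the corresponding segment to \eqref{eq:trace} for
the smaller system.
\end{proof}

Let $O$ be an orbit with stabilizer $C_s$, let $0\le i<s$, and let
$\SYT(O)$ be the set of normalized standard tableaux with shape in
$O$. We define a map $\Des_i:\SYT(O)\to\Sigma(r,p,n)$.

Suppose that $\sDes(Q)=\sigma$, and put $m=d(\sigma)$. The $m$
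consecutive groups of $n/m$ entries of $Q$ fill the $m$ consecutive
groups of $r/m$ components. So a tableau with colored descent set
$\sigma$ is the same as a sequence of $m$ standard tableaux, each
with colored descent set $\sigma^{[m]}$. Rotating the sequence keeps
$\sigma$ and changes the shape by an element of $C_m$. Thus
$\ZZ/m\ZZ$ acts on $\{Q\in\SYT(O):\sDes(Q)=\sigma\}$. Choose a
representative in each rotation class, for instance the
lexicographically least one. If the class of $Q$ has size $m/t$ and
$Q$ is the $k$th rotation of its representative, where $0\le k<m/t$,
put
\[
a(Q)=i+kt,\qquad \Des_i(Q)=(\sigma,a(Q)).
\]

\begin{theorem}\label{thm:split}
The set $\SYT(O)$, with the map $\Des_i$, is fine for $\chi^{O,i}$
and satisfies \eqref{eq:main} for this character.
\end{theorem}

\begin{proof}
For $d\mid s$ put $O^{[d]}=\{\lambda^{[d]}:\lambda\in O\}$, which is
a $C_{p/d}$-orbit. Let $\sigma$ be normalized and let
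$\zeta\in C_{d(\sigma)}$ have order $d$. The sum of $\zeta^{a(Q)}$
over a rotation class of size $m/t$ is $\zeta^im/t$ if $d\mid t$, and
is zero otherwise. So the sum over all classes is $\zeta^i$ times the
number of sequences fixed by the subgroup of order $d$. The shape of
such a sequence is fixed by $C_d$, which forces $d\mid s$. The
sequence is determined by its first $m/d$ terms, and these form a
tableau with colored descent set $\sigma^{[d]}$. Therefore
\begin{equation}\label{eq:sieve}
\sum_{\substack{Q\in\SYT(O)\\ \sDes(Q)=\sigma}}\zeta^{a(Q)}=
\begin{cases}
\zeta^i\,\bigl|\{Q'\in\SYT(O^{[d]}):\sDes(Q')=\sigma^{[d]}\}\bigr|,
&d\mid s,\\
0,&d\nmid s.
\end{cases}
\end{equation}
Every tableau with shape in $O^{[d]}$ is $\eta Q'$ for a unique
$\eta\in C_{p/d}$ and $Q'\in\SYT(O^{[d]})$. Hence \eqref{eq:sieve}
and \eqref{eq:schur} show that $y_\zeta$ has the same coefficient in
$\sum_QF_{\Des_i(Q)}$ as in $\ch(\chi^{O,i})$. This proves
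\eqref{eq:main}.

In the same way, \eqref{eq:splitwt} and \eqref{eq:sieve} give
\[
\sum_{Q\in\SYT(O)}\wt_{\gamma,j}(\Des_i(Q))=
\sum_{\zeta\in C_s\cap C_{d(\gamma)}}\zeta^{i+j}\,
\frac{[d]_q^{\ell(\gamma)}}d
\sum_{Q'\in\SYT(O^{[d]})}\wt^{[d]}_{\gamma^{[d]}}(\sDes(Q')).
\]
The weights in the inner sum are $C_{p/d}$-invariant, by
Proposition~\ref{prop:basic}(c). By Theorem~\ref{thm:rule}, that sum
equals $\frac dp\sum_{\lambda\in O}\chi^{\lambda^{[d]}}(T_{\gamma^{[d]}})$.
By Lemma~\ref{lem:twist} and \eqref{eq:cliff}, the total is
$\chi^{O,i}(T_{\gamma,j})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming
Theorem~\ref{thm:det}]
By Theorem~\ref{thm:det}, the $\wt_\gamma$ form a basis of the space
of complex functions on $\Sigma(r,n)$. By
Proposition~\ref{prop:basic}(c), those with $p\mid e(\gamma)$ form a
basis of the $\theta$-invariant functions. So the submatrix of $M_n$
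with these rows and the normalized columns is invertible. The same
holds for each of the smaller systems $(r/d,p/d,n/d)$.

By \eqref{eq:splitwt}, the matrix $(\wt_{\gamma,j}(\sigma,a))$ is a
product of three matrices. The outer two are direct sums of Fourier
matrices $(\zeta^j)$ and $(\zeta^a)$, one for each $\gamma$ and one
for each $\sigma$. The middle one is a direct sum, over
$\zeta\in C_{\gcd(p,n)}$, of the submatrices just considered, with
their rows multiplied by the nonzero numbers
$[d]_q^{\ell(\gamma)}/d$. Hence $(\wt_{\gamma,j}(\sigma,a))$ is
invertible. Fourier inversion in $a$, together with the independence
of Poirier's functions, also shows that the $F_{\sigma,a}$ are
linearly independent.

Let $\bB'$ be the disjoint union of the sets of
Theorem~\ref{thm:split}, taken over the irreducible constituents of
$\chi$ with their multiplicities. It is fine for $\chi$ and satisfies
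\eqref{eq:main}. By invertibility, $\bB$ is fine for $\chi$ if and
only if $\Des$ has the same distribution on $\bB$ as on $\bB'$. By
linear independence, this is equivalent to \eqref{eq:main}.
\end{proof}

\subsection{The determinant of the weight matrix}
\label{sub:det}

It remains to prove Theorem~\ref{thm:det}. Write $\pi=\pi_{n-1}$ and
$N=\dim\aA_{<n}$, and note that $\alpha(x)$ is the Hilbert series of
$\aA$. Define $\nu_{n,j}$ by
$\sum_n\nu_{n,j}x^{n-1}=\alpha(x)P_j(x)/P(x)$.

\begin{lemma}\label{lem:charpoly}
Let $I$ be a set of colors and $z$ a scalar. For any order of the
factors,
\[
\det\Bigl(\pi\prod_{i\in I}(z-U_ib_i)\Bigm|\aA_{<n}\Bigr)
=\prod_{i\in I}\prod_j(z-q^ju_i)^{\nu_{n,j}} .
\]
The $\nu_{n,j}$ are nonnegative and $\sum_j\nu_{n,j}=N$. They vanish
for $n\le|j|$ and are positive for $n=|j|+1$.
\end{lemma}

\begin{proof}
We first work on $\Lambda_{\le m}$. By Lemma~\ref{lem:factor},
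\[
\pi_m\prod_{i\in I}G_i(t)=
\Bigl(\pi_m\prod_{i\in I}(1-tU_ib_i)\Bigr)\prod_{i\in I}B_i(t).
\]
The left side is unipotent and each $B_i(t)$ preserves
$\Lambda_{\le m}[[t]]$. So the determinant of
$\pi_m\prod_{i\in I}(1-tU_ib_i)$ is $\prod_{i\in I}\det B_i(t)^{-1}$,
which is the product of the determinants for the singletons $\{i\}$.
For a singleton, decompose $\Lambda_{\le m}$ according to the Schur
basis in the other colors and apply Lemma~\ref{lem:lax}(a). We obtain
\begin{equation}\label{eq:commdet}
\det\Bigl(\pi_m\prod_{i\in I}(z-U_ib_i)\Bigm|\Lambda_{\le m}\Bigr)
=\prod_{i\in I}\prod_j(z-q^ju_i)^{\bar\nu_{m,j}},
\end{equation}
where $\sum_m\bar\nu_{m,j}x^m=P(x)^{r-1}P_j(x)$.

The coefficients of the series $\log H^c(w)$ generate $\aA$ freely.
Thus $\aA$ is the enveloping algebra of the free Lie algebra
$\mathfrak L$ on them. Let $K$ be the enveloping algebra of
$[\mathfrak L,\mathfrak L]$. By \eqref{eq:D}, $D_c$ adds a scalar to
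each generator of $\mathfrak L$, and so it fixes $K$ pointwise. Hence
$D_c$ and $U_c$ are left $K$-linear.

By the Poincar\'e--Birkhoff--Witt theorem, $\aA$ is a free graded
left $K$-module, and $\rho$ identifies $\aA/K_{>0}\aA$ with
$\Lambda$. In particular, $K$ has Hilbert series $\alpha(x)/P(x)^r$.
The subspaces $K_{\ge l}\aA\cap\aA_{<n}$ are stable under the
operator in the lemma. Their successive quotients are
$K_l\otimes\Lambda_{\le n-1-l}$, on which it acts through the second
factor, as in \eqref{eq:commdet}. This proves the formula, with
$\nu_{n,j}=\sum_l\dim K_l\cdot\bar\nu_{n-1-l,j}\ge0$.

Comparing degrees in $z$ gives $\sum_j\nu_{n,j}=N$. The last
assertion holds because the lowest term of $P_j(x)$ is $x^{|j|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
An $r$-tuple of maps $\aA_{<n}\to\aA_n$ defines a map
$(\aA_{<n})^r\to\aA_n$ between spaces of equal dimension. We take its
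determinant in the bases of monomials in the $\bh^c_k$, which are
unitriangularly related to the bases of indicator functions. Let
$\Gamma_e:\aA_{<n}\to\aA_n$ act on $\aA_m$ as $\Gamma_{n-m,e}$.
Removing the last part of $\gamma$ shows that
\begin{equation}\label{eq:rec}
\det M_n=\pm\det(\Gamma_0,\dots,\Gamma_{r-1})
\prod_{m=1}^{n-1}(\det M_m)^r .
\end{equation}
For an operator $X$, let $[X]:\aA_{<n}\to\aA_n$ send $f$ to
$(Xf)_n/(q-1)$. We pass in three steps from the $\Gamma_e$ to the
$[U_c]$.

\emph{Step 1.} By Definition~\ref{def:weight},
$\Gamma_0=[W_r](b_0\cdots b_{r-1})^{-1}$. For $e\ge1$, the map
$\Gamma_e$ is $\pm[W_e]$ plus a sum of maps $[W_i]E$, where
$1\le i<e$ and $E$ is an endomorphism of $\aA_{<n}$. Each $b_c$ is
triangular with respect to degree, with diagonal $u_c$. Hence
\[
\det(\Gamma_0,\dots,\Gamma_{r-1})
=\pm(u_0\cdots u_{r-1})^{-N}\det([W_1],\dots,[W_r]).
\]

\emph{Step 2.} By \eqref{eq:W},
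$[X_c]=\sum_{e=1}^r(-1)^e[W_e]\,b_c^{\,r-e}$. The same triangularity
and Vandermonde's determinant give
\[
\det([X_0],\dots,[X_{r-1}])
=\pm\det([W_1],\dots,[W_r])\prod_{i<c}(u_c-u_i)^N .
\]

\emph{Step 3.} Fix $c$ and put $I(c')=\{i\in I:i\prec_cc'\}$. The
telescoping identity
$g^{I,c}-1=\sum_{c'\in I}g^{I(c'),c}(g^{c'}-1)$ gives
$[X_c]=\sum_{c'}[U_{c'}]\,E_{c'c}$, where
\[
E_{c'c}f=\pi\sum_{I\ni c'}(-1)^{|I|}
\bigl(b_c^{\,r-|I|}b_If\bigr)\,g^{I(c'),c}.
\]
Summation over the part of $I$ which follows $c'$ applies the factor
$\prod_{i\succ_cc'}(b_c-b_i)$ to $f$. This factor is zero if
$c'\prec_cc$, and in particular if $c'<c$. So $(E_{c'c})$ is block
triangular. Its diagonal blocks are
\[
E_{cc}=-\Bigl(\pi\prod_{i\prec_cc}(b_c-U_ib_i)\Bigr)\,b_c
\prod_{i\succ_cc}(b_c-b_i),
\]
where the factors of the first product act in the order $\prec_c$.
The operator $b_c-u_c$ lowers the degree in the generators of color
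$c$, while $\pi$ and $U_ib_i$, for $i\ne c$, preserve that degree. So
we may replace $b_c$ by $u_c$ in the determinant, and
Lemma~\ref{lem:charpoly} gives
\[
\det E_{cc}=\pm u_c^N\prod_{i\ne c}(u_c-u_i)^N
\prod_{i\prec_cc}\prod_j
\Bigl(\frac{u_c-q^ju_i}{u_c-u_i}\Bigr)^{\nu_{n,j}} .
\]

Finally, $[U_c]f=f\psi_k^c$ for $f\in\aA_{n-k}$. By \eqref{eq:psi},
the map $([U_0],\dots,[U_{r-1}])$ is triangular with respect to
$\aA_n=\bigoplus_{c,k}\aA_{n-k}\bh^c_k$, with diagonal entries
$[k]_q$. Combining this with the three steps yields
\[
\det(\Gamma_0,\dots,\Gamma_{r-1})=\pm
\prod_{k=1}^n[k]_q^{\,r\dim\aA_{n-k}}\prod_{i<c}(u_c-u_i)^N
\prod_c\prod_{i\prec_cc}\prod_j
\Bigl(\frac{u_c-q^ju_i}{u_c-u_i}\Bigr)^{\nu_{n,j}} .
\]
Solving \eqref{eq:rec} multiplies the generating function of each
exponent by $(1-rx/(1-x))^{-1}=\alpha(x)$. Since $N=\sum_j\nu_{n,j}$,
this gives the stated formula. The coefficients of $\alpha(x)$ are
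positive, so $\beta_k>0$, and the claims about $m_{n,j}$ follow from
Lemma~\ref{lem:charpoly}. For $p=1$ the factors of the determinant
are therefore exactly those of \eqref{eq:ss}.
\end{proof}

\section{Types $B$ and $D$}
\label{sec:BD}

This section makes the results explicit for $r=2$. Parts of color $1$
are written with a bar.

The algebra $\hH(2,1,n)$ is the Iwahori--Hecke algebra of type $B$
with unequal parameters. Expanding the $L_i$ in $T_\gamma$ gives a
reduced word, so $T_\gamma$ is a power of $q$ times a standard basis
element $T_w$. For $(u_0,u_1)=(1,-1)$, the same is true of the
$T_{\gamma,j}$ in the algebra $\hH(2,2,n)$ of type $D$. In both types
the elements $w$ include a representative of minimal length of every
conjugacy class \cite[Section~3.4]{GP}.

Write $g^{\{c\}}(w)=g^c(w)$ and $g^{\{0,1\}}(w)=g^0(w)g^1(w)$, and
expand
\[
\phi(x)=\frac{(1-x)^2}{(1-qx)(1-x/q)}
\]
as a power series in $x$.

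\begin{proposition}\label{prop:B}
For $r=2$ and $p=1$, the function $(q-1)^\ell\,\wt_\gamma$ is the
coefficient of $w_1^{k_1}\cdots w_\ell^{k_\ell}$ in
\[
\sum_{I_1,\dots,I_\ell}\ \prod_{j:\,e_j=1}\Bigl(u_{I_j}
\prod_{i<j,\ I_i\supseteq I_j}\phi(w_i/w_j)\Bigr)\,
g^{I_1}(w_1)\cdots g^{I_\ell}(w_\ell),
\]
where $I_j=\{0,1\}$ if $e_j=0$, and $I_j$ is $\{0\}$ or $\{1\}$ if
$e_j=1$.
\end{proposition}

\begin{proof}
Let $D_c^w$ be obtained from $D_c$ by multiplying by $w^{-i}$ the
part which lowers the degree by $i$. It is an algebra homomorphism,
and \eqref{eq:D} gives $D_c^wg^c(w')=\phi(w'/w)g^c(w')$. By
\eqref{eq:W1}, the elements $(q-1)\Gamma_{k,0}f$ and
$(q-1)\Gamma_{k,1}f$ are the coefficients of $w^k$ in $fg^0(w)g^1(w)$
and in $\sum_cu_c(D_c^wf)g^c(w)$. The result follows by induction on
$\ell$.
\end{proof}

\begin{example}
Put $u=u_0$ and $v=u_1$. The matrix $M_2$ of type $B$, with rows
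indexed by $\gamma$, is
\[
\begin{array}{c|cccccc}
&(2)&(1,1)&(\bar2)&(\bar1,\bar1)&(1,\bar1)&(\bar1,1)\\ \hline
(2)&q&-1&q&-1&q-1&0\\
(\bar2)&qu&-u&qv&-v&0&0\\
(1,1)&1&1&1&1&1&1\\
(\bar1,1)&u&u&v&v&u&v\\
(1,\bar1)&qu&u/q&qv&v/q&v&u\\
(\bar1,\bar1)&qu^2&u^2/q&qv^2&v^2/q&uv&uv
\end{array}
\]
Its determinant is $\pm(1+q)^2(v-u)^3(v-qu)(v-u/q)$.
\end{example}

By Corollary~\ref{cor:indep}, every fine set for $B_n$ found
in~\cite{AAER} gives a character formula for the Hecke algebra. This
applies to Knuth classes, conjugacy classes, derangements and signed
arc permutations. For the involutions, \cite[Proposition~5.3]{AAER}
yields the character of the Gelfand model of $\hH(2,1,n)$:
\[
\sum_{|\lambda|=n}\chi^\lambda(T_\gamma)
=\sum_{w\in B_n,\ w^2=1}\wt_\gamma(\sDes(w)).
\]

In type $A$ every weight is zero or a signed monomial. No choice of
weights in type $B$ has this property.

\begin{proposition}\label{prop:nomono}
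Let $\gamma=(\bar1,\bar1,\bar1,\bar1)$. No function $f$ on
$\Sigma(2,4)$ whose values are zero or signed Laurent monomials in
$q,u_0,u_1$ satisfies
$\chi^\lambda(T_\gamma)=\sum_{Q\in\SYT(\lambda)}f(\sDes(Q))$ for all
$\lambda$.
\end{proposition}

\begin{proof}
Here $T_\gamma=L_1L_2L_3L_4$. Its trace is $3q^2u_0^4$ for
$\lambda=((3,1),\varnothing)$ and $2u_0^4$ for
$\lambda=((2,2),\varnothing)$. So the three tableaux of the first
shape must all have weight $q^2u_0^4$, and the two tableaux of the
second must have weight $u_0^4$. But each shape has a tableau with
$S=\{2,4\}$.
\end{proof}

\begin{example}
For the group $D_n$, formula \eqref{eq:splitwt} is the signed weight
\eqref{eq:classical}, with one extra term when
$d(\gamma)=d(\sigma)=2$. That term is $(-1)^{a+j}2^{\ell(\gamma)-1}$
times Roichman's weight of $\sigma^{[2]}$ with respect to
$\gamma^{[2]}$.

Take $n=4$ and $O=\{((2),(2))\}$. The three tableaux in $\SYT(O)$
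have color vectors $0011$, $0101$ and $0110$. Only the first is
$2$-periodic, and it has $a(Q)=i$. For $\gamma=(2,2)$ and
$\gamma=(4)$ the other two have weight zero. So
Theorem~\ref{thm:split} gives
\[
\chi^{O,i}(T_{(2,2),j})=1+2(-1)^{i+j},\qquad
\chi^{O,i}(T_{(4),j})=(-1)^{i+j}.
\]
These are the values of the two characters $\chi^{O,0}$ and
$\chi^{O,1}$, of degree $3$, on the split classes of $D_4$.
\end{example}

\section{Remarks}
\label{sec:rem}

The formula of Proposition~\ref{prop:B} involves cancellation.
Proposition~\ref{prop:nomono} rules out monomial weights, but it
leaves room for a more economical description.

\begin{problem}
Find a cancellation-free combinatorial formula for
$\wt_\gamma(\sigma)$ when $p=1$.
\end{problem}

For $p>1$, the orders $\prec_c$ make the weights equivariant and keep
the matrix $(E_{c'c})$ triangular. The price is that the system
\eqref{eq:W} may introduce denominators $u_c-u_i$.

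\begin{problem}
For $p>1$, find equivariant weights which are polynomial in the $u_c$
and whose determinant vanishes only at non-semisimple parameters.
\end{problem}

Theorem~\ref{thm:main} covers all the infinite families of finite
irreducible Coxeter groups, the dihedral groups being $G(r,r,2)$ with
equal parameters. It does not treat the exceptional or the infinite
Coxeter groups, for which \cite[Problem~9.4]{AAER} is left open.

\end{document}
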